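\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Two-dimensionalization of 3D MHD flows]{Two-dimensionalization and regularity of 3D incompressible MHD flows in a strong background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments and simulations indicate that a strong background magnetic field suppresses three-dimensional turbulence and leaves a flow that does not vary along the field. We prove this for the full viscous and resistive MHD equations on $\T^3$, with a force and initial data of any size. If the Hartmann number exceeds a fixed power of the Grashof number, every Leray--Hopf solution becomes regular after an explicit time. If the force does not vary along the field, the three-dimensional part of the velocity and the induced magnetic field decay exponentially, and for a steady force the weak global attractor is that of the 2D Navier--Stokes equations. The threshold is independent of the initial data, and the constants are independent of the magnetic Prandtl number. Gallet and Doering had obtained two-dimensionalization in the quasi-static approximation, and for the full system only for infinitesimal perturbations at low magnetic Reynolds number. We also show that the threshold must grow like a power of the Grashof number.
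\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity and long-time dynamics of large solutions to the 3D magnetohydrodynamic (MHD) equations in a uniform magnetic field. We first recall what happens without the field. The Navier--Stokes equations on $\T^3=(\mathbb R/2\pi\mathbb Z)^3$,
\begin{equation}\label{NS}
\p_tu+u\cdot\na u=-\na P+\mu\Delta u+f,\qquad \na\cdot u=0,
\end{equation}
have global weak solutions, but a force can destroy their regularity. OpenAI \cite{OpenAI} constructed a smooth force under which the flow starting from rest blows up in finite time (see also \cite{LR}). When $f$ is independent of $x_3$, \eqref{NS} has globally regular solutions that are independent of $x_3$ as well. These can be unstable to three-dimensional perturbations, so they say little about a general solution.

We consider a conducting fluid with total magnetic field $\beta e_3+b$, where $\beta\ge0$ is a constant. The velocity $u$ and the induced field $b$ satisfy
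\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\na u=-\na P+\mu\Delta u+b\cdot\na b+\beta\p_3b+f,\\
\p_tb+u\cdot\na b=\eta\Delta b+b\cdot\na u+\beta\p_3u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{cases}
\end{equation}
on $\T^3$, with $\mu,\eta>0$. The fields $u_0$, $b_0$ and $f$ are divergence-free and have zero mean.

Our motivation is twofold. On the physical side, experiments and simulations \cite{AMSF,Al,ZT} show that a strong field drives a turbulent flow towards a state independent of $x_3$, which may itself remain turbulent. On the mathematical side, this effect has prompted many stability theorems, among them that of Lin, Wu and Zhu \cite{LWZ}, which is our starting point. Those theorems concern unforced perturbations of a fluid at rest. Our aim is to prove the effect for driven flows far from equilibrium.

We use the normalized measure on $\T^3$ and write
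\[
\|g\|_s^2=\sum_{k\ne0}|k|^{2s}|\widehat g(k)|^2,\qquad
\bar g=\frac1{2\pi}\int_0^{2\pi}g\,dx_3,\qquad g'=g-\bar g .
\]
Lebesgue norms are always written $\|\cdot\|_{L^p}$, and the subscript $h$ refers to the first two components. A \emph{Leray--Hopf solution} is a distributional solution in $C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ such that
\begin{equation}\label{EI}
\|(u,b)(t)\|_0^2+2\int_s^t\big(\mu\|u\|_1^2+\eta\|b\|_1^2\big)d\tau
\le\|(u,b)(s)\|_0^2+2\int_s^t\!\!\int f\cdot u\,dx\,d\tau
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$. A solution is \emph{strong} if it lies locally in $C_tH^1\cap L^2_tH^2$. The Hartmann and Grashof numbers are
\[
\Ha=\frac{\beta}{\sqrt{\mu\eta}},\qquad
G=2+\frac{\|f\|_{L^\infty(0,\infty;L^2)}}{m^2},\qquad\text{where } m=\min\{\mu,\eta\}.
\]
All constants denoted by $C$, $C_i$ or $c_i$ are absolute.

\begin{theorem}\label{main}
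There is a constant $C_0$ with the following property. Assume
\begin{equation}\label{thr}
\Ha\ge C_0\,G^8 .
\end{equation}
Let $(u,b)$ be any Leray--Hopf solution of \eqref{MHD}, and set
$T=C_0m^{-1}\log\big(G+m^{-1}\|(u_0,b_0)\|_0\big)$.
\begin{enumerate}
\item The solution is strong on $[T,\infty)$, and $\|(u,b)(t)\|_1\le CmG^2$ for $t\ge T$.
\item For $t\ge s\ge T$,
\begin{equation}\label{dec1}
\|(u',b')(t)\|_0^2\le Ce^{-m(t-s)}\|(u',b')(s)\|_0^2
+\frac Cm\int_s^te^{-m(t-\tau)}\|f'\|_0^2\,d\tau .
\end{equation}
If $f$ is independent of time, then also
\begin{equation}\label{dec2}
\limsup_{t\to\infty}\|(u',b')(t)\|_0^2\le Cm^2G^{9/2}\,\Ha^{-1}.
\end{equation}
\item If $f$ is independent of $x_3$, then for $t\ge T$,
\begin{equation}\label{dec3}
\|u(t)-\bar u(t)\|_0+\|b(t)\|_0\le CmG^5e^{-m(t-T)/16}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{thr} does not involve the initial data, and it allows any kinetic and magnetic Reynolds numbers. If the magnetic field is initially uniform, no waiting time is needed.

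\begin{theorem}\label{glob}
Let $(u_0,b_0)\in H^1$ satisfy $\overline{b_{0,h}}=0$. If
$\Ha\ge C_0\big(G+m^{-1}\|(u_0,b_0)\|_1\big)^8$,
then \eqref{MHD} has a global strong solution, and it is the only Leray--Hopf solution with these data.
\end{theorem}

In particular, a bounded smooth force that makes \eqref{NS} blow up from rest produces a global smooth solution of \eqref{MHD} once $\beta$ is large.

For a time-independent force, the \emph{weak global attractor} is the set of values at $t=0$ of all Leray--Hopf solutions defined on $\mathbb R$ and bounded in $L^2$ (see \cite{FMRT}).

\begin{corollary}\label{cor}
Let $f=f(x_1,x_2)$ and assume \eqref{thr}. Then the weak global attractor of \eqref{MHD} is $\mathfrak A\times\{0\}$, where $\mathfrak A$ is the global attractor of \eqref{NS} in the class of $x_3$-independent fields. If in addition $f_3=0$ and $f\in H^2$, then every Leray--Hopf solution satisfies
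\[
\limsup_{t\to\infty}\frac1t\int_0^t\big(\mu\|u\|_1^2+\eta\|b\|_1^2\big)d\tau\le\big(\mu\,\|f\|_2\,\mathcal U^3\big)^{1/2},
\]
where $\mathcal U^2=\limsup_{t\to\infty}t^{-1}\int_0^t\|u\|_0^2\,d\tau$.
\end{corollary}

The last inequality is the dissipation bound of two-dimensional turbulence \cite{AD}. It excludes a dissipation anomaly in the regime \eqref{thr}. The next theorem shows that a power of $G$ is needed in \eqref{thr}.

\begin{theorem}\label{low}
There is $c_0>0$ with the following property. Let $\mu\le\eta$, and let $f$ be a positive multiple of $\sin(2x_2)e_1$. If
\[
G\ge c_0^{-1}\qquad\text{and}\qquad \Ha\le c_0\big(G^{1/2}+(\mu/\eta)^{1/2}G\big),
\]
then the weak global attractor of \eqref{MHD} contains a state that depends on $x_3$.
\end{theorem}

The optimal exponent in \eqref{thr} therefore lies between $1$ and $8$. We do not determine it.

We now compare these results with earlier work. The closest is that of Gallet and Doering \cite{GD}. They proved that all flows become two-dimensional, a property they call absolute two-dimensionalization, in the quasi-static approximation. There the induction equation is eliminated and the field acts as a large linear damping. For the full system they treated infinitesimal perturbations at low magnetic Reynolds number, and left open whether three-dimensional attractors can coexist with the two-dimensional one. Theorem \ref{main} rules these out under \eqref{thr}. By reflection it also covers their boundary conditions in the layer $\T^2\times(0,\pi)$. Gallet \cite{Ga} studied the analogous question for rotating fluids.

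In the whole space, Alfv\'en waves separate, and this yields global solutions of the unforced equations \cite{BSS,CL,HXY,WZ}. Jiang, Ren and Zhou \cite{JRZ} allow large data and any $\mu,\eta>0$ when the field is strong relative to the data. They also survey the local-in-time limits $\beta\to\infty$ on periodic domains. On $\T^3$ the waves never separate, and the force keeps supplying energy. The stability theorems of \cite{GHPW,LWZ,WuZhu} need only partial dissipation but require small data. We use full dissipation, so our results do not contain theirs.

We next describe the proof, taking $m=1$. Write $Z=(u,b)$. The Els\"asser fields $Z^\pm=u\pm b$ travel in opposite directions at speed $\beta$, and the nonlinearity is $Z^\mp\cdot\na Z^\pm$. Its only non-oscillating part is $\bar Z^\mp\cdot\na Z^\pm$, which transfers no energy to $Z'$. This is well known in the physics literature \cite{Naz,SMM}, and averaging over fast waves is a classical method \cite{BMN,Sch}. There are three difficulties. A weak solution is too rough for enstrophy estimates. The averaged flow obeys the 2D MHD equations, whose usual enstrophy bound is exponential in $G^2$. Finally, the dissipation cannot be treated as a slow term when $\mu$ and $\eta$ are very different.

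We use three functionals. The first is
\[
E_0(t)=\|\psi(t)\|_{L^1},\qquad\text{where } \bar b_h=(-\p_2\psi,\p_1\psi),\quad \int\psi\,dx=0 .
\]
After correcting $\psi$ by a helicity density of $b'$, we obtain an advection--diffusion equation whose source is of size $\beta^{-1}$ in $L^1$. This holds for every weak solution, and it gives
\begin{equation}\label{e0}
E_0(t)\le Ce^{-(t-T_0)}E_0(T_0)+CG^3\Ha^{-1}
\end{equation}
after an initial time $T_0$. The averaged flow is thus close to a Navier--Stokes flow, which removes the exponential loss.

The second functional separates the enstrophy into two levels. With
\[
Y_s(Z)^2=\|\bar Z_h\|_s^2+\|\p_3Z\|_{s-1}^2\le\|Z\|_s^2,\qquad s=1,2,
\]
and a suitable starting time $t_0$, it is
\begin{align*}
E_1(t)=\sup_{t_0\le\tau\le t}\Big(&G^{-2}Y_1(Z(\tau))^2+G^{-4}\|Z(\tau)\|_1^2\\
&+G^{-4}\int_{t_0}^\tau e^{-(\tau-s)/4}\big(\mu\|u\|_2^2+\eta\|b\|_2^2\big)ds\Big).
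\end{align*}
A normal form with an anisotropic frequency cutoff shows that, for any fixed $K$ and sufficiently large $C_0$,
\begin{equation}\label{e1}
E_1(t)\le K^2\quad\Longrightarrow\quad E_1(t)\le C_1,
\end{equation}
with $C_1$ independent of $K$. The third functional is $E_2(t)=\|Z'(t)\|_0^2$. A second normal form turns it into a Lyapunov functional.

Section \ref{sec2} deduces Theorems \ref{main} and \ref{glob} and Corollary \ref{cor} from these estimates and records the inequalities we need. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} treat $E_0$, $E_1$ and $E_2$. Section \ref{sec6} proves Theorem \ref{low}.

\section{Proofs of Theorems \ref{main} and \ref{glob} and anisotropic inequalities}\label{sec2}

Dividing $u,b,\beta,\mu,\eta$ by $m$ and $f$ by $m^2$, and using the time $mt$, leaves $\Ha$ and $G$ unchanged. We therefore assume from now on that
\[
m=1,\qquad \kappa:=\max\{\mu,\eta\}\ge1,\qquad \beta=\sqrt\kappa\,\Ha .
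\]
Through Section \ref{sec5}, $G$ may be any number with $G\ge2$ and $\|f\|_{L^\infty L^2}\le G$.

For a pair $Z=(u,b)$ of divergence-free fields with zero mean, put $Z^\pm=u\pm b$. The $L^2$ inner product of two pairs is $\langle Z,W\rangle=\frac12\sum_\pm\int Z^\pm\cdot W^\pm dx$. With $\mathbb P$ the Leray projection, define
\begin{gather*}
\cA Z=(-\mu\Delta u,-\eta\Delta b),\qquad (\cS Z)^\pm=\pm\p_3Z^\pm,\\
\cN(Z,W)^\pm=\mathbb P(Z^\mp\cdot\na W^\pm),\qquad D_s(Z)^2=\mu\|u\|_s^2+\eta\|b\|_s^2 .
\end{gather*}
Then \eqref{MHD} reads
\begin{equation}\label{eq}
\p_tZ-\beta\cS Z=F:=-\cA Z-\cN(Z,Z)+\mathbf f,\qquad \mathbf f=(f,0).
\end{equation}
The operator $\cS$ is skew-adjoint, and
\begin{equation}\label{kap}
\|Z\|_s\le D_s(Z)\le\sqrt\kappa\,\|Z\|_s,\qquad \|\cA Z\|_{s-2}\le\sqrt\kappa\,D_s(Z).
\end{equation}
Each factor $\sqrt\kappa$ will be paired with a factor $\beta^{-1}$, which is why only $\Ha$ appears in the end. We write $P_N$ for the projection onto the frequencies $|k|\le N$.

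We use the classical local theory \cite{ST}, which the skew term $\beta\cS$ does not affect. Data in $H^1$ at a time $t_0$ generate a strong solution on a maximal interval $[t_0,T^*)$, whose $H^1$ norm is unbounded if $T^*<\infty$. Any Leray--Hopf solution with the same data that satisfies \eqref{EI} at $s=t_0$ coincides with it on that interval.

\begin{proof}[Proof of Theorem \ref{main}]
Since $2\int f\cdot u\,dx\le G^2+D_1(Z)^2$, \eqref{EI} gives
\[
\|Z(t)\|_0^2+\int_s^tD_1(Z)^2d\tau\le\|Z(s)\|_0^2+G^2(t-s)
\]
for $s=0$ and almost every $s$. Hence $\frac d{dt}\|Z\|_0^2+\|Z\|_0^2\le G^2$ in distributions, and $\|Z(t)\|_0^2\le e^{-t}\|Z(0)\|_0^2+G^2$. By weak continuity this holds for every $t$. With $T_0=\log(1+\|Z(0)\|_0^2)$ we obtain
\begin{equation}\label{abs}
\|Z(t)\|_0^2\le2G^2,\qquad \int_t^{t+1}D_1(Z)^2d\tau\le3G^2\qquad\text{for }t\ge T_0 .
\end{equation}

Let $C_1$ be the constant of Proposition \ref{p1}. Fix $K^2=2\max\{C_1,5\}$, and let $\delta=\delta(K)$ be given by that proposition. By Proposition \ref{p0} and $E_0(T_0)\le2G$, for large $C_0$ we have
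\[
E_0(t)\le\delta G^{-3}\qquad\text{for }t\ge T_1:=T_0+4\log G+C .
\]
By \eqref{abs}, there is $t_0\in[T_1,T_1+1]$ such that $\|Z(t_0)\|_1\le2G$ and \eqref{EI} holds at $s=t_0$. For large $C_0$ we have $t_0\le T$.

The solution is strong on a maximal interval $[t_0,T^*)$. There $E_1$ is continuous, and $E_1(t_0)\le5$. By Proposition \ref{p1}, the bound $E_1(t)\le K^2$ implies $E_1(t)\le K^2/2$. The bootstrapping argument gives $E_1\le C_1$ on $[t_0,T^*)$, and so $T^*=\infty$. This proves (1). Statements (2) and (3) follow from Proposition \ref{p2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glob}]
Replace $G$ by $G+\|Z(0)\|_1$. Then \eqref{abs} holds with $T_0=0$. Since $E_0(0)=0$, Proposition \ref{p0} gives $E_0(t)\le\delta G^{-3}$ for all $t\ge0$. The preceding argument applies to any Leray--Hopf solution with $t_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z$ be a Leray--Hopf solution on $\mathbb R$ that is bounded in $L^2$. Apply \eqref{dec3} from initial times tending to $-\infty$ at which \eqref{EI} holds. The waiting times stay bounded, so $u'=b=0$. Conversely, every $x_3$-independent solution of \eqref{NS} solves \eqref{MHD} with $b=0$. This identifies the attractor.

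Now let $f_3=0$ and $f\in H^2$. For $t\ge T$, the field $\bar u_h$ solves the 2D Navier--Stokes equations with force $f+g$, where $g=\overline{b\cdot\na b_h}-\overline{u'\cdot\na u'_h}$. By \eqref{prod} below, \eqref{dec3} and the bound on $E_1$, we have $g\in L^2(T,\infty;L^2)$. Denote averages over $[T,t]$ by brackets. As $t\to\infty$, the energy identities for $Z$ and $\bar u_h$ and the enstrophy identity for $\bar u_h$ give
\[
\big[D_1(Z)^2\big]=\mu\big[\|\bar u_h\|_1^2\big]+o(1),\qquad
\mu\big[\|\bar u_h\|_2^2\big]\le\|f\|_2\,\mathcal U+o(1).
\]
We conclude by $\|\bar u_h\|_1^2\le\|\bar u_h\|_0\|\bar u_h\|_2$ and the Cauchy--Schwarz inequality.
\end{proof}

The following standard inequalities are used in the remaining sections.

\begin{lemma}\label{ani}
If $g,w\in H^1(\T^3)$ have zero mean, then
\begin{gather}
\|g\|^2_{L^4_{x_h}L^2_{x_3}}\le C\|g\|_0\|g\|_1,\label{lad}\\
\|gw\|_{L^2}\le C\|g\|_0^{1/2}\|g\|_1^{1/2}\|w\|_1,\label{prod}\\
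\|P_N\bar g\|_{L^\infty}\le CN\|g\|_0\qquad(N\ge1).\label{ber}
\end{gather}
\end{lemma}

\begin{proof}
The function $\rho=\|g\|_{L^2_{x_3}}$ satisfies $|\na_h\rho|\le\|\na_hg\|_{L^2_{x_3}}$. Ladyzhenskaya's inequality on $\T^2$, applied to $\rho$, gives \eqref{lad}. For \eqref{prod}, place $g$ in $L^3$ and $w$ in $L^6$. Finally, $P_N\bar g$ has at most $CN^2$ Fourier modes, which gives \eqref{ber}.
\end{proof}

\section{Estimate for $E_0(t)$}\label{sec3}

This section proves \eqref{e0}. No regularity beyond the energy class is used.

\begin{proposition}\label{p0}
If a Leray--Hopf solution satisfies \eqref{abs}, then \eqref{e0} holds for all $t\ge T_0$.
\end{proposition}

In two dimensions $\psi$ is a passive scalar and decays. This is Zeldovich's antidynamo argument \cite{Ze}. In three dimensions $\psi$ is driven by the mean electromotive force of the fluctuations. The relation between that force and the balance of magnetic helicity is known in plasma physics \cite{BH,Bo}. The first lemma gives an exact form of it that is valid for weak solutions. Set
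\[
g\wedge w=g_1w_2-g_2w_1,\qquad \Gamma(g,w)=\overline{(\p_3^{-1}g')\wedge w'},
\]
where $\p_3^{-1}$ is the multiplier $(ik_3)^{-1}$ on the modes with $k_3\ne0$. Integration by parts in $x_3$ shows that $\Gamma$ is symmetric. For each $x_h$,
\begin{equation}\label{gam}
|\Gamma(g,w)|\le C\|g\|_{L^1_{x_3}}\|w\|_{L^1_{x_3}} .
\end{equation}

\begin{lemma}\label{hel}
Let $Z$ be a Leray--Hopf solution, and let $\Psi$ be the mean-free part of $\psi+(2\beta)^{-1}\Gamma(b,b)$. Then, locally in time, $\bar u_h\in L^4_{t,x}$ and $\na_h\Psi\in L^{4/3}_{t,x}$. In distributions,
\begin{equation}\label{Psi}
\p_t\Psi+\bar u_h\cdot\na_h\Psi-\eta\Delta_h\Psi=S,
\end{equation}
where $S$ has zero mean and $\|S\|_{L^1}\le C\beta^{-1}(1+\|Z\|_0)D_1(Z)^2$.
\end{lemma}

\begin{proof}
Let $n=b\cdot\na u-u\cdot\na b=\na\times(u\times b)$. Averaging the induction equation in $x_3$ gives
\begin{equation}\label{psi}
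\p_t\psi+\bar u_h\cdot\na_h\psi-\eta\Delta_h\psi=-\overline{u'\wedge b'}+c(t),
\end{equation}
where $c(t)$ makes the mean of the right side vanish. Put $q=\Gamma(b,b)$. By symmetry, $\Gamma(b,\p_3u)=\Gamma(\p_3u,b)=\overline{u'\wedge b'}$. The induction equation therefore yields
\begin{equation}\label{q}
\p_tq-\eta\Delta_hq=2\beta\,\overline{u'\wedge b'}+2\Gamma(b,n)-2\eta\sum_{j=1}^3\Gamma(\p_jb,\p_jb).
\end{equation}

To justify \eqref{q}, let $\rho_0=\|Z\|_{L^2_{x_3}}$ and $\rho_1=\|\na Z\|_{L^2_{x_3}}$. On bounded time intervals, $\rho_1\in L^2_{t,x_h}$, and $\rho_0\in L^4_{t,x_h}$ by \eqref{lad}. Thus
\[
u,b\in L^2_tH^1\cap L^4_{t,x_h}L^2_{x_3},\qquad n\in L^{4/3}_{t,x_h}L^1_{x_3}.
\]
Identity \eqref{q} holds with $u,b,n$ replaced by their spatial mollifications, because the mollified $b$ is absolutely continuous in time. The mollifications converge in the spaces just listed. By \eqref{gam}, $q$ and every term on the right of \eqref{q} then converge in $L^1_{t,x_h}$.

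We also have $|\bar u_h|\le\rho_0$ and $|\na_hq|\le C\rho_0\rho_1$, which gives the stated integrability. Adding $(2\beta)^{-1}$ times \eqref{q} to \eqref{psi} cancels $\overline{u'\wedge b'}$. We obtain \eqref{Psi}, where $S$ is the mean-free part of
\[
\frac1\beta\Big(\frac12\bar u_h\cdot\na_hq+\Gamma(b,n)-\eta\sum_{j=1}^3\Gamma(\p_jb,\p_jb)\Big).
\]
This expression is bounded by $C\beta^{-1}\big(\rho_0^2\rho_1+\eta\|\na b\|^2_{L^2_{x_3}}\big)$. By \eqref{lad}, $\int\rho_0^2\rho_1\,dx_h\le C\|Z\|_0\|Z\|_1^2$. The bound on $S$ follows.
\end{proof}

The second lemma, which goes back to Nash \cite{Na}, gives a decay rate that is independent of the drift.

\begin{lemma}\label{nash}
Let $v$ be a smooth, time-dependent, divergence-free field on $\T^2$, and let $\eta\ge1$. Every mean-free solution of $\p_t\phi+v\cdot\na_h\phi=\eta\Delta_h\phi$ satisfies
$\|\phi(t)\|_{L^1}\le Ce^{-(t-s)}\|\phi(s)\|_{L^1}$ for $t\ge s$.
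\end{lemma}

\begin{proof}
The $L^1$ norm is nonincreasing, which suffices for $t\le s+1$. The energy identity and Nash's inequality $\|\phi\|_{L^2}^2\le C\|\phi\|_{L^1}\|\na_h\phi\|_{L^2}$ give
\[
\frac d{dt}\|\phi\|_{L^2}^2\le-C^{-1}\|\phi(s)\|_{L^1}^{-2}\|\phi\|_{L^2}^4 .
\]
Hence $\|\phi(s+1)\|_{L^2}\le C\|\phi(s)\|_{L^1}$. Afterwards the $L^2$ norm decays at rate at least $1$, by Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p0}]
On a bounded time interval, choose smooth divergence-free fields $v_j\to\bar u_h$ in $L^4_{t,x}$. Then $\Psi$ solves \eqref{Psi} with drift $v_j$ and source $S+(v_j-\bar u_h)\cdot\na_h\Psi$. This source is mean-free and tends to $S$ in $L^1_{t,x}$. Duhamel's formula holds for the smooth drift $v_j$, as one sees by testing against solutions of the adjoint equation. Applying Lemma \ref{nash} and letting $j\to\infty$, we find for almost all $s<t$ that
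\[
\|\Psi(t)\|_{L^1}\le Ce^{-(t-s)}\|\Psi(s)\|_{L^1}+C\int_s^te^{-(t-\tau)}\|S\|_{L^1}d\tau .
\]
Let $s\ge T_0$. By \eqref{abs} and $\beta\ge\Ha$, the integral is at most $CG^3\Ha^{-1}$, and $\|\Psi-\psi\|_{L^1}\le CG^2\Ha^{-1}$. Thus
\[
E_0(t)\le Ce^{-(t-s)}E_0(s)+CG^3\Ha^{-1}.
\]
Since $b$ is weakly continuous in $L^2$, $\psi$ is strongly continuous in $L^2$. The inequality therefore holds for all $t\ge s\ge T_0$.
\end{proof}

\section{Estimate for $E_1(t)$}\label{sec4}

This section proves \eqref{e1} in the following form.

\begin{proposition}\label{p1}
There is a constant $C_1$, and for each $K\ge1$ a number $\delta=\delta(K)\in(0,1)$, such that the following holds. Assume $\Ha\ge\delta^{-1}G^8$ and \eqref{abs}. Let $Z$ be strong on $[t_0,t]$, where $t_0\ge T_0$, and suppose that
\[
\|Z(t_0)\|_1\le2G,\qquad \sup_{[t_0,t]}E_0\le\delta G^{-3},\qquad E_1(t)\le K^2 .
\]
Then $E_1(t)\le C_1$.
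\end{proposition}

We first remove the oscillating part of the nonlinearity by a change of unknown, and then carry out two energy estimates. In this section and the next we use $G\le\Ha^{1/8}$ and the small parameter
\[
\eps=\Ha^{-1/32}\log\Ha .
\]

\subsection{The normal form}
The Fourier coefficient of $\cN(Z,W)^\pm$ at $j$ is the Leray projection of
\[
\sum_{k+l=j}i\big(\widehat Z^\mp(k)\cdot l\big)\widehat W^\pm(l),\qquad k,l\ne0 .
\]
Write $\lambda=\max\{|k|,|l|\}$ and $\sigma=\min\{|k|,|l|\}$, and let $M\ge2$. We split
\[
\cN(Z,W)=\cN(\bar Z,W)+\cN_1(Z,W)+\cN_2(Z,W).
\]
Here $\cN_1$ contains the terms with $k_3\ne0$ and $\lambda^2\le M|k_3|$, and $\cN_2$ those with $k_3\ne0$ and $\lambda^2>M|k_3|$. In $\cN_1$ we have $|k_3|\le\lambda\le M$, so it involves finitely many modes.

Define $\cQ(Z,W)^\pm$ by dividing the $(k,l)$ term of $\cN_1(Z,W)^\pm$ by $\mp2ik_3$. All these operators produce divergence-free fields, and the means vanish because $\widehat Z^\mp(k)\cdot k=0$. Since $\mp ik_3\pm il_3\mp i(k_3+l_3)=\mp2ik_3$, we have
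\begin{equation}\label{hom}
\cQ(\cS Z,W)+\cQ(Z,\cS W)-\cS\cQ(Z,W)=\cN_1(Z,W).
\end{equation}

\begin{lemma}\label{bil}
For $s=0,1,2$,
\begin{align*}
\|\cQ(Z,W)\|_0+\|\cQ(W,Z)\|_0&\le CM^{1/2}\log M\,\|Z\|_1\|W\|_0,\\
\|\cQ(Z,Z)\|_s&\le CM^{1/2}\log M\,\|Z\|_1\|Z\|_s,\\
\|\cN_2(Z,Z)\|_0&\le CM^{-1/2}\log M\,\|Z\|_1\|Z\|_2 .
\end{align*}
\end{lemma}

\begin{proof}
Fix $j=k+l$ and $k_3=n\ne0$. Then each of $k$ and $l$ runs over a horizontal lattice plane, and $\sigma^{-2}\le|k|^{-2}+|l|^{-2}$. Hence, for $\Lambda\ge1$,
\begin{equation}\label{sum}
\sum_{\lambda\le\Lambda}\sigma^{-2}\le C\log(2\Lambda),\qquad
\sum_{\lambda\ge\Lambda}\sigma^{-2}\lambda^{-2}\le C\Lambda^{-2}\log(2\Lambda).
\end{equation}
The second bound follows from the first by dyadic summation.

The symbol of $\cQ$ is at most $C\lambda/|n|\le C(M/|n|)^{1/2}$, and it is supported where $|n|\le\lambda\le M$. Apply the Cauchy--Schwarz inequality, use \eqref{sum}, and sum in $n$. This gives
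\[
|\widehat{\cQ(Z,W)}(j)|^2\le CM(\log M)^2\sum_{k+l=j}\sigma^2|\widehat Z(k)|^2|\widehat W(l)|^2 .
\]
Summing in $j$ proves the first estimate. For the second, use also $\sigma|j|^s\le C(|k||l|^s+|k|^s|l|)$.

The symbol of $\cN_2$ is at most $C\lambda$. It is supported where $\lambda\ge\Lambda_n:=\max\{(M|n|)^{1/2},|n|\}$, and
\[
\sum_{n\ne0}\Lambda_n^{-2}\log(2\Lambda_n)\le CM^{-1}(\log M)^2 .
\]
The second bound in \eqref{sum} therefore gives
\[
|\widehat{\cN_2(Z,Z)}(j)|^2\le CM^{-1}(\log M)^2\sum_{k+l=j}\sigma^2\lambda^4|\widehat Z(k)|^2|\widehat Z(l)|^2 .
\]
Summing in $j$ completes the proof.
\end{proof}

We now fix $M=\Ha\,G^{-3/2}$. Since $G^{15/4}\le\Ha^{15/32}$,
\begin{equation}\label{M}
M^{-1/2}\log M\le\eps G^{-3},\qquad \Ha^{-1}M^{1/2}\log M\le\eps G^{-9/2}.
\end{equation}
The new unknown is
\[
V=Z+r,\qquad r=\beta^{-1}\cQ(Z,Z).
\]
Like $Z$, it belongs to $C_tH^1\cap L^2_tH^2$ and has its time derivative in $L^2_tL^2$.

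\begin{lemma}\label{nf}
Assume the hypotheses of Proposition \ref{p1}. There is a constant $C_2$ such that, if $\theta:=C_2K^2\eps\le\frac12$, then on $[t_0,t]$
\begin{equation}\label{V}
\p_tV-\beta\cS V+\cA(V-r)+\cN(\bar V,V)=\mathbf f+R,
\end{equation}
with
\begin{equation}\label{err}
\|r\|_1\le\theta,\qquad D_2(r)+\|R\|_0\le\theta G^{-1}\big(D_2(V)+1\big).
\end{equation}
Moreover, $\frac12\|Z\|_s\le\|V\|_s\le2\|Z\|_s$ and $\frac12D_s(Z)\le D_s(V)\le2D_s(Z)$ for $s=0,1,2$.
\end{lemma}

\begin{proof}
By \eqref{eq} and \eqref{hom}, equation \eqref{V} holds with
\[
R=-\cN_2(Z,Z)+\beta^{-1}\big(\cQ(F,Z)+\cQ(Z,F)\big)+\cN(\bar r,V)+\cN(\bar Z,r).
\]
We have $\|Z\|_0\le2G$ and $\|Z\|_1\le KG^2$. Lemma \ref{bil}, \eqref{kap} and \eqref{M} give
\begin{equation}\label{r}
D_s(r)\le\Ha^{-1}\|\cQ(Z,Z)\|_s\le CK\eps G^{-5/2}\|Z\|_s,\qquad s=0,1,2 .
\end{equation}
This proves the equivalence of the norms and the bounds on $r$.

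By \eqref{kap} and \eqref{prod},
\begin{equation}\label{F}
\|F\|_0\le C\sqrt\kappa\,K^{1/2}G^{3/2}\big(D_2(Z)+1\big).
\end{equation}
Using Lemma \ref{bil}, \eqref{prod} and \eqref{M}--\eqref{F}, we bound the terms of $R$ by
\begin{align*}
\|\cN_2(Z,Z)\|_0&\le CK\eps G^{-1}\|Z\|_2,\\
\beta^{-1}\|\cQ(F,Z)+\cQ(Z,F)\|_0&\le CK^{3/2}\eps G^{-1}\big(D_2(Z)+1\big),\\
\|\cN(\bar r,V)\|_0+\|\cN(\bar Z,r)\|_0&\le CK\eps G^{-5/2}\|Z\|_0^{1/2}\|Z\|_1^{1/2}\|Z\|_2\\
&\le CK^{3/2}\eps G^{-1}\|Z\|_2 .
\end{align*}
This gives \eqref{err}.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}
We take $\delta(K)$ so small that $K^4\delta$ and $K\theta$ are below the absolute constants required in the proof. No constant $C$ below depends on $K$. Write $V=(v,d)$ and $Y_s=Y_s(V)$. By \eqref{err}, $Y_1\le2KG$.

\medskip\noindent\textbf{(1) The bound for $Y_1$.}
Let $\cM$ act on both $v$ and $d$ by
\[
\cM v=(-\Delta\bar v_h,0)-\p_3^2v .
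\]
It is a symmetric Fourier multiplier with $0\le\cM\le-\Delta$. It preserves the divergence-free condition and commutes with $\cA$ and $\cS$. Furthermore, $\langle\cM V,V\rangle=Y_1^2$ and $\|\cM V\|_0\le Y_2$.

We pair \eqref{V} with $\cM V$. The term containing $\cS$ vanishes. The Cauchy--Schwarz inequality for the nonnegative form $\langle\cA\,\cdot,\cM\,\cdot\rangle$ gives
\[
\langle\cA(V-r),\cM V\rangle\ge\tfrac12\langle\cA V,\cM V\rangle-\tfrac12\langle\cA r,\cM r\rangle\ge\tfrac12Y_2^2-\tfrac12D_2(r)^2 .
\]
Since $\bar V^\mp$ is divergence-free and independent of $x_3$, we have $\langle\cN(\bar V,V),\p_3^2V\rangle=0$. Thus
\[
I:=\langle\cN(\bar V,V),\cM V\rangle=\frac12\sum_\pm\sum_{j=1}^2\int\big(\p_j\bar V_h^\mp\cdot\na_h\big)\bar V_h^\pm\cdot\p_j\bar V_h^\pm\,dx .
\]
Insert $\bar V_h^\pm=\bar v_h\pm\bar d_h$. The terms odd in $\bar d_h$ cancel between the two signs. The term cubic in $\bar v_h$ vanishes by the two-dimensional enstrophy identity. By \eqref{lad}, the remaining terms satisfy
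\[
|I|\le C\int|\na\bar v_h||\na\bar d_h|^2dx\le CKG\,\|\bar d_h\|_1Y_2 .
\]

This is where $E_0$ is used. Since $|\widehat\psi(k)|\le E_0$ for $k\in\mathbb Z^2$, for every $N\ge1$ we have
\begin{align*}
\|\bar d_h\|_1&\le\|P_N\bar b_h\|_1+\|r\|_1+\|(1-P_N)\bar d_h\|_1\\
&\le CN^3\delta G^{-3}+\theta+N^{-1}Y_2 .
\end{align*}
Taking $N$ to be a large absolute multiple of $KG$, we get
\[
|I|\le\tfrac18Y_2^2+C(K^4\delta+K\theta)GY_2\le\tfrac18Y_2^2+GY_2 .
\]
The right side of \eqref{V} contributes at most $(G+\|R\|_0)Y_2$. Young's inequality, \eqref{err} and $Y_1\le Y_2$ now give
\begin{equation}\label{Y}
\frac d{dt}Y_1^2+\frac14Y_1^2\le CG^2+C\theta^2G^{-2}D_2(V)^2 .
\end{equation}

\medskip\noindent\textbf{(2) The bound for $\|V\|_1$.}
We pair \eqref{V} with $-\Delta V$. As above, the dissipative term is at least $\frac12D_2(V)^2-\frac12D_2(r)^2$. After an integration by parts,
\[
|\langle\cN(\bar V,V),\Delta V\rangle|\le C\int|\na\bar V_h||\na V|^2dx+C\int|\na\bar V_3||\p_3V||\na V|\,dx .
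\]
Let $\rho=\|\na V\|_{L^2_{x_3}}$, so that $|\na\bar V_3|\le\rho$. By \eqref{lad}, the right side is at most
\[
C\int_{\T^2}\big(|\na\bar V_h|+\|\p_3V\|_{L^2_{x_3}}\big)\rho^2\,dx_h\le CY_1\|V\|_1\|V\|_2 .
\]
Young's inequality and \eqref{err} yield
\begin{equation}\label{X}
\frac d{dt}\|V\|_1^2+\frac14\|V\|_1^2+\frac14D_2(V)^2\le CY_1^2\|V\|_1^2+CG^2 .
\end{equation}

\medskip\noindent\textbf{(3) Closing the estimates.}
We treat the right side of \eqref{X} as a source. By \eqref{abs}, $\int_{t_0}^\tau e^{-(\tau-s)/4}\|V\|_1^2ds\le CG^2$. Also $Y_1(t_0)\le\|V(t_0)\|_1\le4G$. Let $y=\sup_{[t_0,t]}Y_1^2$. Integrating \eqref{X}, we find for $\tau\in[t_0,t]$ that
\[
\|V(\tau)\|_1^2+\int_{t_0}^\tau e^{-(\tau-s)/4}D_2(V)^2ds\le CG^2(y+1).
\]
Integrating \eqref{Y} and inserting this bound gives $y\le CG^2+C\theta^2(y+1)$. Hence $y\le CG^2$, and the left side of the last display is at most $CG^4$. Lemma \ref{nf} transfers both bounds to $Z$. Thus $E_1(t)\le C_1$, which proves Proposition \ref{p1}. \qed

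\section{Estimate for $E_2(t)$}\label{sec5}

This section proves the decay statements of Theorem \ref{main}.

\begin{proposition}\label{p2}
Assume \eqref{abs} and \eqref{thr} with $C_0$ large. Let $Z$ be strong on $[t_0,\infty)$, where $t_0\ge T_0$, with $E_1\le C_1$ there. Then statements (2) and (3) of Theorem \ref{main} hold with $t_0$ in place of $T$.
\end{proposition}

The hypotheses give, for $t\ge t_0$,
\begin{equation}\label{reg}
\|Z\|_0\le2G,\qquad\|Z\|_1\le CG^2,\qquad\int_t^{t+1}D_2(Z)^2d\tau\le CG^4 .
\end{equation}
To obtain decay to zero, we need a correction of $E_2$ that is quadratic in $Z'$. Let
\[
N=G^2\Ha^{1/64},\qquad U=P_N\bar Z .
\]
Since $G^{15/2}\le\Ha^{15/16}$,
\begin{equation}\label{N}
N^{-2}\le\eps G^{-4},\qquad N^2\Ha^{-1}\le\eps G^{-7/2}.
\end{equation}
For pairs $X,W$ with $\bar X=\bar W=0$, define
\[
\Theta(X,U,W)=\frac14\sum_\pm\mp\int\big(\p_3^{-1}X^\mp\cdot\na\big)U^\pm\cdot W^\pm\,dx .
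\]
As $U$ is independent of $x_3$, integration by parts in $x_3$ gives
\begin{equation}\label{hom2}
\Theta(\cS X,U,W)+\Theta(X,U,\cS W)=\langle\cN(X,U),W\rangle .
\end{equation}
Our Lyapunov functional is
\[
L(t)=\tfrac12E_2(t)+\beta^{-1}\Theta(Z',U,Z').
\]

\begin{lemma}\label{lya}
We have $\frac25E_2\le L\le\frac35E_2$ and
\begin{equation}\label{L}
\frac{dL}{dt}+\frac78E_2\le a(t)L+\int f'\cdot u'\,dx+CG^{1/2}\Ha^{-1}\|f'\|_0^2,
\end{equation}
where $a\ge0$ and $\int_t^{t+1}a\,d\tau\le\frac14$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
By \eqref{ber} and \eqref{reg},
\[
\|\na U\|_{L^\infty}\le CNG^2,\qquad\|\na^2U\|_{L^\infty}\le CN^2G^2 .
\]
Hence $|L-\frac12E_2|\le CNG^2\Ha^{-1}E_2\le C\eps E_2$, which proves the first claim.

Both $\langle\cN(Z,Z'),Z'\rangle$ and $\langle\cN(\bar Z,\bar Z),Z'\rangle$ vanish. Pairing \eqref{eq} with $Z'$ thus gives
\[
\frac12\frac{dE_2}{dt}+D_1(Z')^2=-\langle\cN(Z',\bar Z),Z'\rangle+\int f'\cdot u'\,dx .
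\]
We have $\p_tZ'=\beta\cS Z'+F'$ and $\p_tU=P_N\bar F$. Write $F'=F_*+\mathbf f'$. By \eqref{hom2},
\[
\frac{dL}{dt}+D_1(Z')^2=\int f'\cdot u'\,dx+J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&=-\langle\cN(Z',\bar Z-U),Z'\rangle,\\
J_2&=\beta^{-1}\Theta(Z',P_N\bar F,Z'),\\
J_3&=\beta^{-1}\big(\Theta(F_*,U,Z')+\Theta(Z',U,F_*)\big),\\
J_4&=\beta^{-1}\big(\Theta(\mathbf f',U,Z')+\Theta(Z',U,\mathbf f')\big).
\end{align*}
By \eqref{lad} and \eqref{N},
\[
|J_1|\le CN^{-1}\|Z\|_2\|Z'\|_0\|Z'\|_1\le\tfrac1{16}D_1(Z')^2+C\eps G^{-4}D_2(Z)^2E_2 .
\]
By \eqref{ber}, \eqref{N} and \eqref{F}, in which $K$ is now absolute,
\[
|J_2|\le C\beta^{-1}N^2\|F\|_0E_2\le C\eps G^{-2}\big(D_2(Z)+1\big)E_2 .
\]

For $J_3$, write the nonlinearity in divergence form and use
\[
(Z^\mp\otimes Z^\pm)'=\big((Z')^\mp\otimes Z^\pm+\bar Z^\mp\otimes(Z')^\pm\big)' .
\]
Then \eqref{kap}, \eqref{prod} and \eqref{reg} give $\|F_*\|_{-1}\le C\sqrt\kappa\,G^{3/2}D_1(Z')$. Consequently,
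\[
|J_3|\le C\beta^{-1}N^2G^2\|F_*\|_{-1}\|Z'\|_1\le C\eps D_1(Z')^2 .
\]
Finally, by \eqref{N},
\[
|J_4|\le CNG^2\Ha^{-1}\|f'\|_0\|Z'\|_0\le\eps E_2+CG^{1/2}\Ha^{-1}\|f'\|_0^2 .
\]
Since $D_1(Z')^2\ge E_2$, we obtain \eqref{L} with $a=C\eps\big(1+G^{-4}D_2(Z)^2\big)$. By \eqref{reg}, the integral of $a$ over a unit interval is at most $C\eps\le\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Insert $\int f'\cdot u'\,dx\le\frac18E_2+2\|f'\|_0^2$ in \eqref{L}. Then
\[
\frac{dL}{dt}+\Big(\frac54-a\Big)L\le C\|f'\|_0^2 .
\]
Since $\int_s^t(\frac54-a)\,d\tau\ge t-s-\frac14$, Gronwall's inequality gives \eqref{dec1}.

Suppose that $f$ is independent of time, and let $\ell=\beta^{-1}\int\p_3^{-1}f'\cdot b\,dx$. Then $|\ell|\le2G^2\Ha^{-1}$. The induction equation and \eqref{F} give
\[
\Big|\frac{d\ell}{dt}+\int f'\cdot u'\,dx\Big|\le\beta^{-1}G\|F\|_0\le CG^{5/2}\Ha^{-1}\big(D_2(Z)+1\big).
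\]
Combining this with \eqref{L}, we get
\[
\frac d{dt}(L+\ell)+\Big(\frac54-a\Big)(L+\ell)\le CG^{5/2}\Ha^{-1}\big(D_2(Z)+1+a\big).
\]
By \eqref{reg}, the right side has integral at most $CG^{9/2}\Ha^{-1}$ over each unit interval. This proves \eqref{dec2}.

Suppose finally that $f'=0$, and write $\tau=t-t_0$. By \eqref{dec1}, $E_2\le CG^2e^{-\tau}$. It remains to bound $\bar b$. The energy estimate for \eqref{psi}, together with \eqref{lad}, gives
\[
\frac d{dt}\|\psi\|_0^2+\|\psi\|_0^2\le C\|Z'\|_0^2\|Z'\|_1^2\le CG^6e^{-\tau}.
\]
Thus $\|\psi\|_0^2\le CG^6e^{-\tau/2}$, and $\|\bar b_h\|_0^2\le\|\psi\|_0\|\bar b_h\|_1\le CG^5e^{-\tau/4}$. The third component satisfies
\[
\p_t\bar b_3+\bar u_h\cdot\na_h\bar b_3-\eta\Delta_h\bar b_3=\na_h\cdot\big(\bar b_h\bar u_3+\overline{b_h'u_3'}-\overline{u_h'b_3'}\big).
\]
By \eqref{prod},
\[
\frac d{dt}\|\bar b_3\|_0^2+\|\bar b_3\|_0^2\le C\big(\|\bar b_h\|_0+\|Z'\|_0\big)\|Z\|_1^3\le CG^{17/2}e^{-\tau/8}.
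\]
Integrating gives \eqref{dec3} and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{low}}\label{sec6}

After the scaling of Section \ref{sec2}, we have $\mu=1\le\eta$ and $f=4Aw\,e_1$, where $w=\sin2x_2$ and $G=2+2\sqrt2A$. The Kolmogorov flow $(Aw\,e_1,0)$ is a steady solution of \eqref{MHD}. We show that it has a growing mode proportional to $e^{i(x_1+x_3)}$. On such modes the Laplacian acts as $\Delta_*=\p_2^2-2$.

We begin with the inviscid, non-magnetic problem, using the continued fraction method of Meshalkin and Sinai \cite{MS}.

\begin{lemma}\label{ray}
There are $\lambda_0>0$ and a smooth periodic function $\zeta_0\ne0$ such that
$(\lambda_0+iw)\zeta_0+4iw\Delta_*^{-1}\zeta_0=0$.
\end{lemma}

\begin{proof}
Let $\rho_j=(2j^2-1)/(2j^2+1)$, and seek $\zeta_0=\sum_j\rho_j^{-1}y_je^{2ijx_2}$. The equation with parameter $\lambda>0$ becomes
\[
y_{j+1}-y_{j-1}=a_jy_j,\qquad a_j=2\lambda/\rho_j .
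\]
For $j\ge1$ we have $a_j\ge2\lambda$. The continued fractions $\tau_j=1/(a_j+\tau_{j+1})$ therefore converge and depend continuously on $\lambda$, and $0<\tau_j\tau_{j+1}\le(1+4\lambda^2)^{-1}$.

Set $y_0=1$, and for $j\ge1$ set $y_j=-\tau_jy_{j-1}$ and $y_{-j}=(-1)^jy_j$. This sequence decays exponentially and satisfies the recursion for $j\ne0$. The equation at $j=0$ is $\tau_1=\lambda$. Since
\[
\Big(6\lambda+\frac7{18\lambda}\Big)^{-1}\le\tau_1\le\frac1{6\lambda},
\]
we have $\tau_1>\lambda$ at $\lambda=\frac14$ and $\tau_1<\lambda$ at $\lambda=\frac12$. A root $\lambda_0$ lies in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $\gamma=\beta/A$. A divergence-free perturbation $(v,d)(x_2)e^{i(x_1+x_3)+A\lambda t}$ solves the linearized equations if
\begin{align*}
(\lambda+iw-A^{-1}\Delta_*)v+v_2\,\p_2w\,e_1+(ip,\p_2p,ip)&=i\gamma d,\\
(\lambda+iw-\eta A^{-1}\Delta_*)d-d_2\,\p_2w\,e_1&=i\gamma v,
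\end{align*}
where $\Delta_*p=-2iv_2\p_2w$. Put $T_\alpha=(\lambda+iw-\alpha\Delta_*)^{-1}$ and $\zeta=\Delta_*v_2$. For $\operatorname{Re}\lambda>0$, the second components of these equations are equivalent to $d_2=i\gamma T_{\eta/A}v_2$ and
\begin{equation}\label{K}
\zeta+\mathcal K(\lambda)\zeta=0,\qquad
\mathcal K=T_{1/A}\big(4iw+\gamma^2\Delta_*T_{\eta/A}\big)\Delta_*^{-1}.
\end{equation}

Let $\mathcal K_0=4iT_0w\Delta_*^{-1}$. This is a compact operator on $L^2(\T)$, analytic in $\operatorname{Re}\lambda>0$ and small for large $\lambda$. Lemma \ref{ray} says that $(1+\mathcal K_0(\lambda_0))\zeta_0=0$. By the analytic Fredholm theorem, $1+\mathcal K_0$ is invertible on the boundary of a small closed disc $\mathcal D$ centered at $\lambda_0$.

For $\lambda\in\mathcal D$, the energy estimate gives $\|T_\alpha\|_{L^2\to L^2}\le C/(1+\alpha)$. The identity $\p_2T_\alpha=T_\alpha\p_2-iT_\alpha(\p_2w)T_\alpha$ gives the same bound on $H^2$. Moreover, $T_\alpha-T_0=\alpha T_\alpha\Delta_*T_0$. It follows that, uniformly on $\mathcal D$,
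\[
\|\mathcal K-\mathcal K_0\|_{L^2\to L^2}\le\frac CA+\frac{C\beta^2}{A^2+\eta A}\le Cc_0 .
\]
For small $c_0$, the inverse of $1+\mathcal K$ is therefore bounded by an absolute constant on $\p\mathcal D$. If $1+\mathcal K$ were invertible throughout $\mathcal D$, the maximum principle would give the same bound at $\lambda_0$. This contradicts $\|(1+\mathcal K(\lambda_0))\zeta_0\|_{L^2}\le Cc_0\|\zeta_0\|_{L^2}$. Since $\mathcal K$ is compact, \eqref{K} has a nonzero solution for some $\lambda\in\mathcal D$.

This determines $v_2$ and $d_2$, and incompressibility determines $v_1+v_3$ and $d_1+d_3$. The equations for $v_1-v_3$ and $d_1-d_3$ contain no pressure. They are coercive because $\operatorname{Re}\lambda>0$ and their coupling is skew-adjoint, so the Lax--Milgram lemma solves them. The residuals of the two linearized equations are then divergence-free, with zero second component and equal first and third components. Hence they vanish, and we have a growing mode that depends on $x_3$.

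The linearized operator is sectorial with compact resolvent. By the unstable manifold theorem \cite{He}, there is a $C^1$ manifold through the steady state, tangent to the spectral subspace of the eigenvalues with positive real part. Each of its points is the value at $t=0$ of a strong solution on $(-\infty,0]$ that tends to the steady state as $t\to-\infty$. The tangent space contains a field that depends on $x_3$, so the manifold does too. Continuing the corresponding solution forward as a Leray--Hopf solution, we obtain a solution on $\mathbb R$ that is bounded in $L^2$ and depends on $x_3$ at $t=0$. This completes the proof.
\end{proof}

\end{document}
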